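# Limits of exact solvability for interacting bosons in one-dimensional harmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly interacting bosons in a harmonic trap have one well-known level whose energy is linear in the two-body matrix elements. We study all remaining levels of $N$ bosons with $E$ quanta, as functions of these matrix elements. We prove that they are the roots of a single irreducible polynomial, for every $N\ge3$ if $E$ is even, and for all sufficiently large $N$ if $E$ is odd. In these sectors, none of the remaining levels can be expressed by radicals once $N\ge8$ and $E\ge18$. The Galois group is alternating or symmetric once $N\ge18$ and $E\ge48$. The results also hold for rotating bosons in the lowest Landau level.

## I. Introduction

A weak interaction splits the degenerate shells of $N$ harmonically trapped bosons. For rotating bosons in two dimensions, one of the resulting eigenstates was found numerically [1] and then derived [2]. Its wave function is independent of the two-body interaction [3], and it is the ground state for a broad class of forces [4]. Papenbrock showed that the same universal state exists in a one-dimensional trap, in each shell with $2\le E\le N$ quanta [5]. He also asked whether other states have exact algebraic expressions. Based on avoided crossings in numerical spectra, he conjectured that no further universal state exists for $E\ge6$. Numerical level statistics in the two-dimensional problem point in the same direction [6].

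Excluding universal states would not settle the question of closed formulas, because a solvable state may depend on the interaction. For example, the spin-one matrices have no common invariant subspace, yet $\det(x-\mathbf w\cdot\mathbf S)=x(x^2-|\mathbf w|^2)$. Reference [7] discusses this distinction in general.

Here we treat the secular polynomial itself. We prove that it has no factor besides the universal one, and we study its Galois group. Galois groups have also been examined for short Heisenberg chains [8]. Our results cover infinitely many sectors and involve no numerical diagonalization.

Section II introduces the pseudopotentials and a nested family of subspaces. Section III states the irreducibility theorem and reduces it to a property of a single pseudopotential, which is proved in Sec. IV. Section V deals with radicals. One exceptional case is treated in the Appendix.

## II. Hamiltonian and Hilbert space

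We work in first order in the interaction and write $z_i$ for the creation operator $\hat a_i^\dagger$, as in Ref. [5]. Let $N\ge3$ and $E\ge4$. The states without center-of-mass excitation form the space $\mathcal H$ of translation-invariant symmetric polynomials of degree $E$. We identify these with their restrictions to the hyperplane $\sum_i z_i=0$. Every symmetric form of degree $E$ then defines a state.

Let $P^{il}_m$ be the orthogonal projector onto $m$ quanta in the relative motion of particles $i$ and $l$. It selects the term of order $m$ in $z_i-z_l$ at fixed $z_i+z_l$. Only even $m$ occur, up to the largest even integer $M\le E$. The general two-body interaction is [9]

$$V=\sum_m v_mV_m,\qquad V_m=\sum_{i<l}P_m^{il}\ge0 .\tag{1}$$

The expectation value of $x^{2n}$ in the $m$th oscillator state is a polynomial of degree $n$ in $m$. Hence any real values $v_0,\dots,v_M$ are realized by an even polynomial potential.

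On $\mathcal H$ one has $\sum_mV_m=\binom N2$ and $\sum_m mV_m=NE/2$. Therefore

$$V=\varepsilon+\sum_{m\ge4}w_mV_m,\qquad \varepsilon=\binom N2v_0+\frac{NE}{4}(v_2-v_0),\tag{2}$$

where $w_m=v_m-v_0-\frac m2(v_2-v_0)$.

Let $K_m$ be the common kernel of all $V_{m'}$ with $m'>m$. With $s=(z_1-z_2)/2$, a state $\psi\in K_m$ has the form

$$\psi=s^mf(z_3,\dots,z_N)+O(s^{m-1}).\tag{3}$$

Here $O(s^{m-1})$ denotes terms of lower degree in $s$, and $z_1+z_2=-\sum_{l\ge3}z_l$. We call $f$ the leading coefficient.

We will often single out three particles. For this we put $Z=(z_4,\dots,z_N)$, $R=\sum_{l\ge4}z_l$ and $y_i=z_i+R/3$ for $i=1,2,3$. Then $y_1+y_2+y_3=0$.

**Lemma.** *Let $m=2k$. The map $\psi\mapsto f$ identifies $K_m/K_{m-2}$ with the symmetric forms of degree $E-m$ in $N-2$ variables whose exponents are at most $k$. The space $K_m$ is spanned by the monomial symmetric functions with exponents at most $k$.*

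*Proof.* The part of $\psi$ of degree $D>m$ in $y$ has degree at most $m$ in $s$, so it is divisible by $y_3^{D-m}$. By symmetry it is divisible by $(y_1y_2y_3)^{D-m}$. Hence $D\le3k$, and $f$ has degree at most $k$ in $z_3$.

Conversely, the monomial symmetric function with exponents $(k,k,\lambda)$, where $\lambda_1\le k$, lies in $K_m$. Up to sign, its leading coefficient is the monomial symmetric function with exponents $\lambda$. Induction on $k$ gives the last statement. ∎

These spaces are close relatives of those introduced in Ref. [3], and the lemma is a symmetric version of known facts about power ideals [10].

For $E\le N$, the space $K_2$ is spanned by the elementary symmetric polynomial $e_E$. This is the universal state, with energy $\varepsilon$. For $E>N$ one has $K_2=0$. The dimension $g_m$ of $K_m/K_{m-2}$ counts the partitions of $E-m$ into at most $N-2$ parts of size at most $m/2$. In particular $g_M=1$, so $V_M$ has rank one.

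## III. The secular polynomial

For even $n$ with $4\le n\le M$, let $F_n=K_{n-2}^\perp$. This space has dimension $d_n=\sum_{m\ge n}g_m$ and is invariant under every $V_m$ with $m\ge n$. Define

$$\chi_n=\det\Big(x-\sum_{m\ge n}w_mV_m\Big)\Big|_{F_n}.\tag{4}$$

The roots of $\chi=\chi_4$, shifted by $\varepsilon$, are all the levels other than the universal one. Their number is $d=d_4$.

We call $(N,E)$ *admissible* if $E$ is even, or if $E$ is odd and $N\ge N_0(E)$. The finite threshold $N_0(E)$ is obtained in Sec. IV.

**Theorem 1.** *For admissible $(N,E)$, the polynomial $\chi$, and more generally each $\chi_n$, is irreducible over $\mathbb C$ as a polynomial in $x$ and the couplings $w_m$.*

The proof rests on the following statement.

**Proposition.** *Let $(N,E)$ be admissible and $4\le m<M$. Then $V_m$ has no eigenvector in $K_m$ with a positive eigenvalue.*

*Proof of Theorem 1.* Since $V_M$ has rank one, $\chi_n$ has degree one in $w_M$. Thus exactly one irreducible factor contains $w_M$. Let $\tilde\chi$ be the product of the others, taken monic in $x$, and suppose it is not constant. It is homogeneous, so the sum of its roots is a linear form $\sum_mc_mw_m$ with $c_M=0$.

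On an open dense set of real couplings $w$, the polynomials $\tilde\chi$ and $\chi_n/\tilde\chi$ have no common root. There the spectral projector $\Pi(w)$ belonging to the roots of $\tilde\chi$ is smooth. The Hellmann–Feynman theorem gives

$$\operatorname{Tr}[\Pi(w)V_m]=c_m .$$

Because $V_m\ge0$, we have $c_m\ge0$, with equality exactly when $V_m\Pi(w)=0$. Not all $c_m$ vanish, since $F_n\cap K_{n-2}=0$. Let $m$ be the largest index with $c_m>0$. Then $n\le m<M$, and the range of $\Pi(w)$ lies in $K_m$.

Now let $w_m\to1$ and all other couplings tend to zero. Along a subsequence, $\Pi(w)$ converges to a projector $\Pi_0$. It commutes with $V_m$, its range lies in $K_m$, and $\operatorname{Tr}[\Pi_0V_m]=c_m>0$. This contradicts the Proposition. ∎

Every non-universal level is thus an algebraic function of the couplings of degree exactly $d$. For admissible $(N,E)$ with $E\ge6$ we have $d\ge2$, so no such level is even a rational function. A further universal state would give a linear factor of $\chi$. The conjecture of Ref. [5] therefore holds in these sectors.

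Level repulsion follows as well. Write $\chi=p+w_Mq$, where $p$ and $q$ do not depend on $w_M$. By Theorem 1 they are coprime, so they have no common root for generic values of the other couplings. A degenerate level would contain an eigenvector annihilated by $V_M$, which would give a common root. Hence for generic other couplings, no two of the $d$ levels cross as $w_M$ runs over the real line.

## IV. Eigenstates of a single pseudopotential

We now prove the Proposition. Put $m=2k$ and $\ell=E-m\ge2$. Suppose $\psi\in K_m$ is an eigenvector of $V_m$ with eigenvalue $2^{-m}B>0$. Then

$$B\psi=\sum_{i<l}(z_i-z_l)^mf(\hat z_i,\hat z_l),\tag{5}$$

and $f\neq0$. Hats indicate that a function is evaluated on all its variables except the hatted ones.

Let $r_1$ be the largest exponent in $f$. The Lemma gives $r_1\le k$.

### A. The case $r_1<\ell$

Let $r_2$ be the largest sum of two exponents in a monomial of $f$. Then $r_1<r_2\le 2r_1$. Let $F(a,b;\,\cdot\,)$ be the part of $f$ of degree $r_2$ in its first two variables, and set

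$$\Phi(a,b)=\sum_{l\ge4}F(a,b;Z\setminus z_l).$$

This sum multiplies each monomial symmetric function of the remaining variables by a positive integer. Hence $\Phi\ne0$ for generic $Z$, which we fix. The form $\Phi$ is symmetric and divisible by $(ab)^e$, where $e=r_2-r_1\ge1$.

Consider the degree in $y$ of the terms of Eq. (5). Pairs inside $\{1,2,3\}$ give at most $m+r_1$, and pairs outside give at most $r_2+r_1$. Both are smaller than $D=m+r_2$. The part of degree $D$ is therefore

$$T=T_1+T_2+T_3,\qquad T_i=y_i^m\,\Phi(\hat y_i).$$

On the left of Eq. (5), the part of degree $D$ has degree less than $m$ in $s$, because $f$ contains no $z_3^{r_2}$. So $T$ is divisible by $(y_1y_2y_3)^{r_2+1}$.

We use a Wronskian argument of the kind familiar from the polynomial $abc$ theorem. The $T_i$ are binary forms on the plane $y_1+y_2+y_3=0$.

Suppose they are linearly independent. Their Wronskian is then a nonzero form of degree $3(D-2)$. At $y_3=0$, the basis $T_1,T_3,T$ vanishes to orders at least $e$, $m$ and $r_2+1$. The Wronskian therefore vanishes there to order at least $e+m+r_2+1-3\ge D-1$. By symmetry the same holds at $y_1=0$ and $y_2=0$, which exceeds its degree.

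So the $T_i$ are dependent. Their linear relations form a permutation-invariant space. The relation $T_1=T_2=T_3$ would make $T_1$ divisible by $(y_1y_2y_3)^m$, which is impossible since $D\le2m$. Hence $T=0$ is the only relation.

Let $o\ge m$ be the order of $T_3$ at $y_3=0$. The Wronskian of two of the $T_i$ has degree $2(D-1)$, so $2(D-1)\ge3(e+o-1)$. Equivalently,

$$r_2\le3r_1+1+2m-3o .$$

Together with $r_1<r_2$ and $r_1\le k$, this forces

$$r_1=k,\qquad r_2=k+1,\qquad o=m .\tag{6}$$

The last equality means $\Phi(1,-1)\ne0$. The symmetric form $\Phi$ thus has even degree, and $k$ is odd.

For $k=1$, the universal state is of this type. The Appendix excludes (6) for every $k\ge3$.

### B. The case $r_1=\ell$

Now $f(1,0,\dots,0)\ne0$ and $\ell\le k$. If $E$ is even, so is $\ell$. The coefficient of $s^{m+\ell}$ on the right of Eq. (5) is then $2(N-2)f(1,0,\dots,0)\ne0$, while it vanishes on the left. This completes the proof for even $E$.

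Let $E$ be odd, and suppose that solutions exist for arbitrarily large $N$ at fixed $E$ and $m$. Equation (5) gives

$$(B-2^m)s^mf=\sum_{l\ge3}\big[(z_1-z_l)^mf(\hat z_1,\hat z_l)+(z_2-z_l)^mf(\hat z_2,\hat z_l)\big]+O(s^{m-1}).$$

Express $f$ through the power sums $p_q$ of $z_3,\dots,z_N$. Those with $q\le\ell$ are independent for $N\ge\ell+2$. The sum over $l$ turns $z_l^q$ into $p_q$, and turns $1$ into $N-2$. There is no other dependence on $N$ on the right.

Normalize the coefficient vector of $f$, divide by $N-2$, and pass to a convergent subsequence. We obtain $f\ne0$ and a number $b$ such that

$$b\,s^mf(p_q)=z_1^mf(p_q+z_2^q)+z_2^mf(p_q+z_1^q)+O(s^{m-1}).\tag{7}$$

Here $z_{1,2}=c\pm s$ and $p_1=-2c$, so that $p_1+z_2=-z_1$.

Write $f=\sum_\lambda f_\lambda\,p_1^{\ell-|\lambda|}p_\lambda$, where all parts of $\lambda$ are at least 2. Choose $\lambda$ of maximal length with $f_\lambda\ne0$, and put $a=\ell-|\lambda|$. The coefficient of $p_\lambda$ in Eq. (7) gives

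$$z_1^{m+a}+z_2^{m+a}=b\,(2c)^as^m+O(s^{m-1}).$$

Hence either $a=0$ and $b=2$, or $a=1$ and $b=m+1$. In particular $a$ is the same for all such $\lambda$. Since $\ell\ge2$, the partition $\lambda$ is not empty.

Remove one part $q$ from $\lambda$ to obtain $\lambda^-$, and put $\kappa=m+a+q$. Only $f_\lambda$ and $f_{\lambda^-}$ contribute to the coefficient of $p_{\lambda^-}$. The term $c^is^{\kappa-i}$ gives

$$A\Big[\binom\kappa i-2^{i-1}b\,\delta_{i,a+q}\Big]+A'k_i=0\qquad(i\le a+q,\ \ \kappa-i\text{ even}).$$

Here $A$ and $A'\ne0$ are independent of $i$, and $k_i$ is the coefficient of $t^i$ in $(1+t)^{m+a}(1-t)^q$. One has $k_0=1$, $k_1=\kappa-2q$ and

$$k_2=\binom\kappa2-2q(m+a),\qquad k_3=\frac{k_1}{\kappa}\Big[\binom\kappa3-\frac23\kappa q(m+a)\Big].$$

For even $\kappa$, the equations $i=0,2$ require $q(m+a)=b\,\delta_{2,a+q}$. For odd $\kappa$ we have $k_1\neq0$, and the equations $i=1,3$ require $\kappa q(m+a)=6b\,\delta_{3,a+q}$. Both conditions fail, because $b\le m+a$, $q\ge2$ and $\kappa\ge6$.

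So solutions exist for only finitely many $N$. Taking all $m<M$ into account defines $N_0(E)$ and completes the proof. ∎

## V. Solutions by radicals?

Let $G_n$ be the Galois group of $\chi_n$ over the field of rational functions of the couplings with complex coefficients. Put $G=G_4$.

**Theorem 2.** *Let $(N,E)$ be admissible.*

*(a) If $N\ge8$ and $E\ge18$, then $G$ is not solvable. None of the $d$ non-universal levels can be expressed by radicals in the couplings.*

*(b) If $N\ge18$ and $E\ge48$, then $G$ is the alternating group $A_d$ or the symmetric group $S_d$.*

We use three results on permutation groups [11,12].

1. A solvable transitive group of prime degree $p$ has order dividing $p(p-1)$.
2. A nonsolvable transitive group of prime degree $p\ne11,23$ contains $A_p$, unless $p=(q^t-1)/(q-1)$ for a prime power $q$ and some $t\geq2$. This relies on the classification of finite simple groups.
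3. A primitive group of degree $t$ that does not contain $A_t$ has order at most $4^t$.

*Proof.* By Theorem 1, $G_n$ is transitive, so $d_n$ divides $|G_n|$. Setting $w_n=0$ turns $\chi_n$ into $x^{g_n}\chi_{n+2}$. Hence $G_{n+2}$ is a quotient of a subgroup of $G_n$, namely of a decomposition group [13].

As long as $\ell=E-n$ satisfies $\ell\le N-2$ and $3\ell\le E$, the number $g_n$ counts all partitions of $\ell$. The dimensions $d_M,d_{M-2},\dots$ therefore begin as follows:

$$\begin{aligned}E\text{ even}:&\quad1,\,3,\,8,\,19,\,41,\,83,\,160,\,295,\,526,\\ E\text{ odd}:&\quad1,\,4,\,11,\,26,\,56,\,112,\,213,\,389 .\end{aligned}$$

*Part (a).* The hypotheses guarantee the entries up to 19 and 11, respectively. Since $8\nmid19\cdot18$ and $4\nmid11\cdot10$, the group of degree 19 or 11 is not solvable. Hence neither is $G$. As $\chi$ is irreducible, none of its roots is expressible by radicals.

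*Part (b).* Now all listed entries apply. The groups of prime degree 83 and 389 are not solvable, by the argument for (a). Neither prime has the form $(q^t-1)/(q-1)$: the only candidates are $q=2,41$ and $q=4,97$, and these fail. So these two groups contain the alternating group.

We proceed by downward induction on $n$. Suppose that $G_{n+2}\supseteq A_r$ with $r=d_{n+2}\ge83$, and that $g_n<r$. Then $d_n<2r$, and $A_r$ is a quotient of a subgroup of $G_n$.

If $G_n$ were imprimitive, it would lie in a wreath product of two symmetric groups of degree less than $r$. Such a product cannot involve the simple group $A_r$. So $G_n$ is primitive. Since $|G_n|\ge r!/2>16^r>4^{d_n}$, it contains $A_{d_n}$.

It remains to show that $g_n<d_{n+2}$ at each step. For $\ell=12,14,16,18$ we have $g_n\le77,135,231,385$, and for $\ell=17$ we have $g_n\le297$. These bounds suffice.

For $\ell\ge19$ we inject the partitions counted by $g_n$ into those counted by $g_{n+2i}$, $i\ge1$:

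- If there is an even part, delete the smallest one, $2i$. The image has no even part below $2i$.
- Suppose all parts are odd, there are at least two, and the largest is $\sigma\ge5$. Replace $\sigma$ and the second largest part $\sigma'$ by $2$ and $\sigma'-1$, omitting a zero. Then $i=(\sigma-1)/2\ge2$, and the image contains a 2 and at most two even parts.
- If all parts are 1 or 3, replace four 3's by three 2's, so that $i=3$. If there are fewer than four 3's, replace ten 1's by three 2's, so that $i=2$.
- Send a single odd part to $(2,2,2,1)$, so that $i\ge6$.

Each rule can be inverted, and the images of different rules are disjoint. The partition $(2,2,2)$ for even $\ell$, or $(3,2,2,2)$ for odd $\ell$, is missed. Thus $g_n<d_{n+2}$. ∎

The theorem also applies to individual interactions. The polynomial $\chi$ has rational coefficients. By Hilbert's irreducibility theorem [14], its Galois group over $\mathbb Q$ contains $G$ for all integer couplings $w$ outside a set of density zero. Under the hypotheses of (a), the corresponding energies relative to $\varepsilon$ are algebraic numbers of degree $d$ that cannot be written with radicals.

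The two sectors studied numerically in Ref. [5] are $(N,E)=(30,12)$ and $(100,14)$. Their secular polynomials are irreducible, of degrees 20 and 33. In the second sector the dimensions $d_n$ begin $1,3,8,17$. Since $3\nmid17\cdot16$, this sector is already unsolvable by radicals.

## VI. Summary

In every admissible sector, the universal level is the only level that splits off from the secular equation of the general two-body interaction. All other levels are branches of one algebraic function. In large admissible sectors this function cannot be expressed by radicals, and its Galois group is alternating or symmetric. By the correspondence of Ref. [5], the same holds in the lowest Landau level at angular momentum $L=E$.

Two questions remain open. For odd $E$ our proof needs $N\ge N_0(E)$ and gives no explicit value of this threshold. Also, the theorems concern the general interaction and do not decide individual cases such as the contact force. Special interactions can have more solutions: if $w_4=\dots=w_{2k}=0$, all of $K_{2k}$ is an eigenspace.

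## Appendix: The exceptional case

Assume (6) with odd $k\ge3$. Put $j=k-1$, which is even, so that $m=2j+2$.

### 1. The form $\Phi$

Define

$$P(a,b)=\sum_{i=0}^j\pi_ia^{j-i}b^i,\qquad\pi_i=(-1)^i\binom ji\frac{(j+i)!\,(2j-i)!}{j!\,(2j)!},\qquad h=P(1,-1)=\sum_i|\pi_i| .$$

This symmetric form is proportional to $\int_0^1[t(1-t)]^j[(1-t)a-tb]^j\,dt$. Following Hermite's construction of Padé approximants, integrate $\prod_{i=1}^3(x-x_i)^j$ along the three sides of the triangle $x_1x_2x_3$. The sum vanishes, which gives

$$\sum_{i=1}^3y_i^{2j+1}P(\hat y_i)=0\quad\text{if }y_1+y_2+y_3=0 .\tag{A1}$$

Section IV A shows that every nonzero symmetric solution of $T=0$ of degree $k+1$, divisible by $ab$, has $\Phi(1,-1)\ne0$. The solution is thus unique up to a factor, and $\Phi\propto abP$.

Consequently $F=abP(a,b)\,\gamma$, where $\gamma$ depends on the remaining variables. It is multilinear because $r_2=k+1$. After normalization, $\gamma=e_{r-1}$ with $r=\ell-k\ge1$.

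For independent variables, define $H$ by

$$\sum_{i=1}^3y_i^{2j+1}P(\hat y_i)=(y_1+y_2+y_3)H(y_1,y_2,y_3).$$

If $y_1+\dots+y_4=0$, apply Eq. (A1) to $(y_1,y_2,y_3+y_4)$. This gives

$$H(y_1,y_2,y_3)\equiv P(y_1,y_2)\,\frac{(y_3+y_4)^{2j+1}-y_3^{2j+1}}{y_4}\pmod{y_1^{2j+1},\,y_2^{2j+1}}.\tag{A2}$$

For forms of equal degree, write $\langle\Theta,g\rangle=\Theta(\partial)g$. Suppose $\Theta$ is translation invariant and has degree at most $2j$ in each variable. Then it annihilates all multiples of $\sum_iy_i$ and of the $y_i^{2j+1}$. An example is

$$\Theta_0=[(z_1-z_2)(z_1-z_3)(z_2-z_3)]^j .$$

Equation (A2) at $y_4=0$ gives $\langle\Theta_0,H\rangle=(2j+1)!\,j!\,h\ne0$.

### 2. The case $r\ge2$

In Eq. (5), take the part of degree $3k$ in $y$, and within it the coefficient of $z_4^2z_5\cdots z_{r+2}$.

The left side and the pairs inside $\{1,2,3\}$ do not contribute. Their parts of degree $3k$ are proportional to the coefficient of $z_3^k$ in $f$, which is multilinear in $Z$. The pairs outside have degree at most $3(k+1)/2<3k$.

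The mixed pairs give three kinds of terms.

- The terms $-m\,y_i^{m-1}z_lF$ are multilinear in $Z$ and do not contribute.
- The terms $z_i^mF$ sum to $-(N-2-r)\,R\,e_{r-1}(Z)\,y_1y_2y_3H$ at this degree. Here $N-2-r\ge1$, and our monomial occurs once in $R\,e_{r-1}(Z)$.
- The terms $y_i^mF'(\hat y_i)$ come from the part $F'(a,b)$ of $f$ of degree $k$ in two variables. Since $z_4^2$ is present and $r_2=k+1$, the relevant coefficient of $F'$ is divisible by $ab$.

After division by $y_1y_2y_3$, we find that $H$ is a combination of multiples of the $y_i^{2j+1}$ on the plane $\sum_iy_i=0$. This contradicts $\langle\Theta_0,H\rangle\ne0$.

### 3. The case $r=1$: a first formula for $B$

Now $f$ has degree $k+1$. Thus $f(a,0,\dots,0)=0$ and $f(a,b,0,\dots,0)=abP(a,b)$, which we again call $\Phi$.

Set $z_5=\dots=z_N=0$, and call the other variables $y_1,\dots,y_4$. Equation (5) becomes

$$B\psi=\sum_{i<l}(y_i-y_l)^m\Phi(\hat y_i,\hat y_l)+(N-4)\sum_iy_i^mf_3(\hat y_i).\tag{A3}$$

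Here $f_3(a,b,c)$ equals $\Phi(a,b)+\Phi(a,c)+\Phi(b,c)$ plus a multiple of $abc$.

Put $y=(a,-a,b,-b)$ and compare the coefficients of $a^mb^{k+1}$. This gives

$$B=2^m+2(N-4)+\frac4h\sum_i|\pi_i|\binom m{i+1}\;>\;2^m .\tag{A4}$$

In particular $B$ is rational. Equation (5) then has a solution $\psi\in K_m$ with coprime integer coefficients in $z_2,\dots,z_N$. Its leading coefficient $f$ is integral, so Eq. (5) shows that $B$ is an integer.

For $k=3,5,7$, the $|\pi_i|$ are proportional to

$$(2,3,2),\qquad(14,35,45,35,14),\qquad(22,77,140,168,140,77,22).$$

The last term of Eq. (A4) is then $388/7$, $71972/143$ and $1626916/323$, respectively. None of these is an integer. We may therefore assume $j\ge8$.

### 4. The case $r=1$: a contradicting bound

Define $U(a,b)=[a^m+b^m-(a-b)^m]/(ab)$ and $\mu=N-3$. Divide Eq. (A3) by $-y_1y_2y_3y_4$. Modulo the $y_i^{2j+1}$, we obtain

$$B\phi\equiv\sum_{i<l}U(y_i,y_l)P(\hat y_i,\hat y_l)+\mu\sum_lH(\hat y_l).\tag{A5}$$

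The polynomial $\phi=-\psi/(y_1y_2y_3y_4)$ lies in the four-particle space $K_{2j}$ and has leading coefficient $P$. By the Lemma,

$$\phi=\sum_{i<l}(y_iy_l)^jP(\hat y_i,\hat y_l)-2\sum_l\prod_{i\ne l}y_i^j+\phi',$$

where $\phi'$ has all exponents below $j$.

We pair Eq. (A5) with $\Theta_0$ and with

$$\Theta_1=\Theta_0\Big[\frac12+\sum_{i<l\le3}\frac{(z_4-z_i)(z_4-z_l)}{(z_i-z_l)^2}\Big].$$

Both are translation invariant, symmetric in $z_1,z_2,z_3$, and of degree at most $2j$ in each variable. They have degree at most 2 in $z_4$. Each of their monomials therefore has an exponent of at least $j$, so they annihilate $\phi'$.

**Contractions with $P$.** For either $\Theta$, define

$$\Xi(z_1,z_2)=P(\partial_3,\partial_4)\Theta\big|_{z_3=z_4=0},\qquad\Xi'(z_3,z_4)=P(\partial_1,\partial_2)\Theta\big|_{z_1=z_2=0}.$$

Expand $\Xi=j!\,(z_1-z_2)^{2j}\sum_J\xi_JL_J(x)$ in Legendre polynomials of $x=(z_1+z_2)/(z_1-z_2)$. For $\Theta_0$, Rodrigues' formula gives $\xi_J=\delta_{Jj}$, and $\Xi'=j!\,h\,z_3^{2j}$.

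For $\Theta_1$, set $z_1-z_2=1$, $q=(z_3-z_1)(z_3-z_2)$, $q'=\partial q/\partial z_3$ and $\zeta=z_4-z_3$. Then

$$\Theta_1=q^{j+1}+\tfrac12q^j+\zeta q'(q^j+q^{j-1})+\zeta^2(q^j+2q^{j-1}+q^{j-2}).$$

The contraction sends $\zeta^ig(z_3)$ to $(-1)^i\lambda_i\,g^{(j-i)}(0)$, where

$$\lambda_0=1,\qquad\lambda_1=\frac{3j+1}2,\qquad\lambda_2=\frac{3j(j-1)(3j+1)}{2(2j-1)} .$$

Rodrigues' formula and $(2J+1)L_J=(L_{J+1}-L_{J-1})'$ leave three nonzero coefficients:

$$\xi_{j-2}=\frac{9j(3j+1)^2}{8(2j-1)^2(2j+1)},\qquad\xi_j=-\frac{(j+1)(j+2)(j^2+j+3)}{4j(2j-1)^2(2j+3)},$$

$$\xi_{j+2}=\frac{(j^2-1)(j+2)}{8(4j^2-1)(2j+3)} .$$

To find $\Xi'$, note that $P(\partial)g$ is $j!\,h$ times the average of $g(1-t,-t)$ with weight $[t(1-t)]^j$, for any binary form $g$ of degree $j$. The average of $(1-2t)^2$ is $1/(2j+3)$. This gives

$$\Xi'=j!\,h\,\frac{j+2}{2(2j+3)}\,z_3^{2j-2}(z_3^2-6z_3z_4+6z_4^2).$$

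**The right side of Eq. (A5).** For any binary form $g$ of degree $2j$, a check on monomials shows

$$\langle g,U\rangle=(2j+1)!\int_0^1[g(1,-t)+g(-t,1)]\,dt .$$

The sum over pairs contributes $3\langle\Xi,U\rangle+3\langle\Xi',U\rangle$. By Eq. (A2),

$$\Big\langle\Theta,\sum_lH(\hat y_l)\Big\rangle=(2j+1)!\int_0^1[\Xi'(1,t)+3\,\Xi'(t,1)]\,dt .$$

**The left side of Eq. (A5).** We have $\langle\Theta,\phi\rangle=3\langle\Xi,(y_1y_2)^j\rangle-2\langle\Theta,(y_1y_2y_3)^j\rangle$. For even $J$, Dixon's identity gives $\langle(z_1-z_2)^{2j}L_J,(y_1y_2)^j\rangle=(2j)!\,Q_J$ with

$$Q_J=(-1)^{J/2}\,\frac{J!\,(2j-J)!\,(j+J/2)!}{(2j)!\,[(J/2)!]^2\,(j-J/2)!}.$$

The same identity shows that $\langle\Theta,(y_1y_2y_3)^j\rangle/[(2j)!\,j!]$ equals $Q_j$ for $\Theta_0$, and $-\frac{j+1}{2(j-1)}Q_j$ for $\Theta_1$. For $\Theta_1$, the coefficients above give

$$\sum_J\xi_JQ_J=-\frac{(j+1)(2j^2+j+1)}{2j(j-1)(2j-1)}\,Q_j .$$

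**The two equations.** Define

$$u_J=2(2j+1)\int_0^1(1+t)^{2j}L_J\Big(\frac{1-t}{1+t}\Big)dt .$$

After division by $(2j)!\,j!$, the two pairings read

$$Q_jB=3u_j+6(j+1)h+(2j+4)h\mu,$$

$$-\rho\,Q_jB=3\sum_J\xi_Ju_J+3\eta h+\theta\,(2j+4)h\mu .$$

Here the $\xi_J$ are those of $\Theta_1$, and

$$\rho=\frac{(j+1)^2(2j+3)}{2j(j-1)(2j-1)},\qquad\theta=\frac{3(j+1)}{4j(2j-1)},$$

$$\eta=\frac{(2j+1)(j+2)}{2(2j+3)}\Big[6+\frac1{2j+1}+\frac3j+\frac6{2j-1}\Big].$$

Eliminating $\mu$ gives a relation that is independent of $N$:

$$-(\rho+\theta)Q_jB=3\Big[\sum_J\xi_Ju_J-\theta u_j+\big(\eta-2(j+1)\theta\big)h\Big].\tag{A6}$$

**Estimates for $j\ge8$.**

- The numbers $\xi_{j-2}$, $|\xi_j|$ and $\theta$ decrease with $j$, and $\xi_{j+2}<0.017$. Their values at $j=8$ give $\sum_J|\xi_J|+\theta<1.6$.
- One has $|Q_j|=35/13$ at $j=8$, and $|Q_j|$ grows by a factor of at least $3/2$ when $j$ increases by 2. Also $\rho+\theta>0.97$ at $j=8$, $\rho>0.8$ at $j=10$, and $\rho>1/2$ always. Hence $(\rho+\theta)|Q_j|>2.6$.
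- Bernstein's inequality [15] states that $|L_J(x)|\le\sqrt{2/(\pi J)}\,(1-x^2)^{-1/4}$. For $J\ge6$ and $0\le x\le3/4$ it gives $|L_J|<0.41$. Using $|L_J|\le1$ on the rest of the range, we get $|u_J|\le0.41\cdot2^m+2(8/7)^{2j+1}<2^{m-1}$.
- Jensen's inequality, applied to the integral for $P$, gives $h\le2^j$. Moreover $0<\eta-2(j+1)\theta<\frac72(j+2)$.

Equation (A6) now yields

$$B<\frac3{2.6}\,(0.8+0.035)\,2^m<2^m ,$$

which contradicts Eq. (A4). This excludes the exceptional case. ∎
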